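\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tv}{Tot.Var.}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Well-Posedness for Polymer Flooding with Gravity and Adsorption in Layered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the $3\times3$ polymer flooding system when gravity, adsorption and a discontinuous permeability are all present. Gravity lets the water flow change direction. The coordinates that make the system triangular then fold over, and the concentration can no longer be computed before the saturation. For layered media we prove global existence, uniqueness and continuous dependence of entropy solutions. The initial concentration may be piecewise Lipschitz, and the initial saturation may be any measurable function with finitely many flow reversals. The data may be large, and vacuum and resonance are allowed. The proof represents the concentration through the running extrema of the water potential, and compares displaced viscosity solutions. We also obtain weak solutions for BV concentration and permeability, with no condition on the shape of the flux.
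\end{abstract}

\section{Introduction}

We study the flow of water, oil and a dissolved polymer, described by
\begin{equation}\label{sys}
\begin{cases}
\partial_t s+\partial_x f(s,c,k)&=0,\\
\partial_t[cs+a(c)]+\partial_x[cf(s,c,k)]&=0,\\
\partial_t k&=0,
\end{cases}
\qquad (s,c,k)(0,x)=(\bar s,\bar c,\bar k)(x).
\end{equation}
The water saturation $s$, the polymer concentration $c$ and the permeability $k$ take values in $[0,1]$, and $a(c)$ is the polymer adsorbed by the rock. At a state $(\sigma,\gamma,\kappa)$ the eigenvalues are
\[
\lambda_s=\partial_\sigma f,\qquad \lambda_c=\frac{f}{\sigma+a'(\gamma)},\qquad\lambda_k=0,
\]
and any two of them can coincide. Throughout, $f\in\mathbf C^2([0,1]^3)$, $f(0,\gamma,\kappa)=0$ and $f(1,\gamma,\kappa)=1$. We set $L=\max|\partial_\sigma f|\ge1$. The main theorem uses the following hypotheses.
\begin{itemize}
\item[(H1)] For each $\kappa$ there is $z=z(\kappa)\in[0,1[$ such that $f<0$ for $0<\sigma<z$, while $f>0$ and $\partial_\sigma f\ge0$ for $\sigma>z$. If $z>0$, then $f$ decreases strictly on an interval $[0,m(\gamma,\kappa)]$ and increases strictly on $[m(\gamma,\kappa),z]$; moreover $\partial_\sigma f(z,\gamma,\kappa)>0$, and $\partial_\sigma f/f\to+\infty$ as $\sigma\to0+$, uniformly in $\gamma$.
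\item[(H2)] $\partial_\kappa f\le0$, and $-C\le\partial_\gamma f/f\le0$ wherever $f\ne0$.
\item[(H3)] $a\in\mathbf C^2([0,1])$, $a'>0$ and $a''<0$.
\end{itemize}
Thus water sinks against the total flow when $0<s<z(k)$, and the polymer slows it down in either direction. The standard example is a Langmuir isotherm together with
\[
f=\frac{\sigma^2\,[1-g_0\kappa(1-\sigma)^2]}{\sigma^2+M(\gamma)(1-\sigma)^2},\qquad g_0\ge0,\quad M>0,\quad M'\ge0 .
\]
Here the monotonicity on $[0,z]$ holds because, for $\lambda>0$, the inequality $f\le-\lambda$ reads $(1+\lambda)(1-\sigma)^{-2}+\lambda M\sigma^{-2}\le g_0\kappa$, with a strictly convex left side. The other conditions are immediate.

Let $\Omega=\,]0,+\infty[\,\times\mathbb R$. We write $c_*,c^*$ for the essential lower and upper limits of $c$ at a point of $\Omega$, and $\mathcal K(t,x)=[c_*,c^*]\times[\bar k_*,\bar k^*]$.

\begin{definition}\label{def}
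Let $(s,c)\in\mathbf L^\infty(\Omega,[0,1]^2)$ and $F=f(s,c,\bar k)$. The pair is a \emph{weak solution} of \eqref{sys} if there are Lipschitz functions $\psi,W$ with
\begin{equation}\label{pot}
\psi_x=s,\qquad\psi_t=-F,\qquad W_x=cs+a(c),\qquad W_t=-cF,
\end{equation}
$\psi(0,x)=\int_0^x\bar s$ and $W(0,x)=\int_0^x[\bar c\bar s+a(\bar c)]$. It is an \emph{entropy solution} if, in addition:
\begin{itemize}
\item[\rm(E1)] $\partial_t\big[s|c-\gamma|+|a(c)-a(\gamma)|\big]+\partial_x\big[F|c-\gamma|\big]\le0$ in $\mathcal D'(\Omega)$ for all $\gamma\in[0,1]$;
\item[\rm(E2)] if $\varphi\in\mathbf C^1(\Omega)$, then $\varphi_t+\min_{\mathcal K}f(\varphi_x,\cdot,\cdot)\le0$ at each local maximum of $\psi-\varphi$, and $\varphi_t+\max_{\mathcal K}f(\varphi_x,\cdot,\cdot)\ge0$ at each local minimum.
\end{itemize}
\end{definition}

The first part is equivalent to the distributional formulation. Condition (E2) says that $\psi$ is a viscosity solution in the sense of Ishii~\cite{Ishii}. At an $s$ shock it is Oleinik's chord condition. At a jump of $c$ or of $k$ it asks that, at each $\sigma$ between the two saturations, one of the two fluxes satisfy the chord condition. The minimum jump condition used in \cite{GS,Shen16,Shen18} implies this.

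We call $\bar c$ \emph{one-sided Lipschitz} if near each point $\iota\bar c(x)+Kx$ is nondecreasing, for some $K$ and some sign $\iota=\pm1$ depending on the point. Piecewise Lipschitz functions have this property. We say that $\bar s$ has \emph{finitely many reversals} if $\mathbb R$ is a finite union of intervals on each of which either $\bar s\ge z(\bar k)$ a.e.\ or $\bar s\le z(\bar k)$ a.e.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. Let $\bar k$ be piecewise constant with finitely many jumps, and let $\bar c$ be one-sided Lipschitz and constant near $-\infty$ and near $+\infty$.
\begin{enumerate}[\rm(i)]
\item For each $\bar s\in\mathbf L^\infty(\mathbb R,[0,1])$, problem \eqref{sys} has a global entropy solution.
\item If $\bar s$ has finitely many reversals, the entropy solution $(s,c)$ is unique.
\item In that case, let $(s_n,c_n)$ be entropy solutions with the same $\bar k$, with $\bar s_n\overset*\rightharpoonup\bar s$ and with $\bar c_n\to\bar c$ in $\mathbf L^1_{loc}$. Suppose the $\bar c_n$ are one-sided Lipschitz with neighborhoods, signs and constants independent of $n$. Then $s_n\overset*\rightharpoonup s$ and $c_n\to c$ in $\mathbf L^1_{loc}$.
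\item The data $\bar s$ with a unique entropy solution form a dense $G_\delta$ subset of $\mathbf L^1_{loc}(\mathbb R,[0,1])$.
\end{enumerate}
\end{theorem}

Weak solutions exist under much weaker assumptions, without (H1)--(H3).

\begin{theorem}\label{exist}
Let $a\in\mathbf C^1$ be nondecreasing. For all $\bar s\in\mathbf L^\infty(\mathbb R,[0,1])$ and $\bar c,\bar k\in\mathbf{BV}(\mathbb R,[0,1])$, problem \eqref{sys} has a global weak solution satisfying {\rm(E1)}.
\end{theorem}

Guerra and Shen~\cite{GS} proved the existence of weak solutions for $a=0$ and an increasing S-shaped flux, and pointed out that either gravity or adsorption breaks their front tracking algorithm. Shen~\cite{Shen18} constructed Riemann solvers for \eqref{sys} with one of the two effects at a time. For constant $k$ and no adsorption, existence is due to Temple~\cite{Temple} and, with gravity, to Shen~\cite{Shen16}; see \cite{TW,KR} for uniqueness and stability results. For adsorption without gravity we refer to \cite{JW} for the Riemann problem, to \cite{Lu} for compensated compactness, and to Matveenko--Rastegaev~\cite{MR} and Petrova--Rastegaev~\cite{PR} for uniqueness among piecewise smooth solutions. Riemann problems and numerical schemes with both effects are studied in \cite{AGJ,SPG}. We know of no earlier uniqueness theorem for the Cauchy problem with adsorption and a flux that changes sign, even for constant $k$.

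The change of sign is the central difficulty. When $F>0$, one can use $(x,\psi)$ as independent variables~\cite{PBS}. Then $c$ solves a scalar conservation law on its own, and $s$ solves a scalar law with known discontinuous coefficients. This splitting underlies \cite{MR,PR} and the application to polymer flooding in \cite{BGS}. When $F$ changes sign, the map $(t,x)\mapsto(x,\psi)$ folds over. A concentration shock that meets the fold reopens as a rarefaction, centered at a point determined by the unknown $s$. This rarefaction acts back on $s$, possibly at resonance. We show that, locally, this feedback has a small gain (Theorem~\ref{conc}), and we absorb it in a comparison argument.

Three ideas are borrowed. The role of running extrema is known for convex equations driven by a given path \cite{GG,HKRS}; here the path is the unknown $\psi(\cdot,x)$ and varies with $x$. Counting oscillations along level curves follows \cite{Matano}. Displacing one of the two solutions is a known device for discontinuous Hamiltonians, see \cite{Tourin}. We do not prove uniqueness for every bounded $\bar s$, or for general BV functions $\bar c,\bar k$.

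Section~\ref{s2} constructs approximate solutions and proves Theorem~\ref{exist}. Section~\ref{s3} derives the consequences of the entropy conditions, and Section~\ref{s4} describes solutions near a point. The proof of Theorem~\ref{main} is completed in Section~\ref{s5}. From the theory of viscosity solutions~\cite{Barles} we use stability under locally uniform limits, and comparison in backward cones of speed $L$ for $V_t+H(V_x)=0$ with $H$ $L$-Lipschitz.

\section{Approximate Solutions}\label{s2}

We first transport the polymer by a given water flow.

\begin{lemma}\label{passive}
Let $\psi$ be Lipschitz on $[t_1,t_2]\times\mathbb R$, with $s=\psi_x\in[0,1]$ and $F=-\psi_t$. Let $a'>0$ and $c_1\in\mathbf{BV}(\mathbb R,[0,1])$. Then $\partial_t[cs+a(c)]+\partial_x[cF]=0$ has a solution $c\in\mathbf C([t_1,t_2],\mathbf L^1_{loc})$, with values in $[0,1]$, which satisfies {\rm(E1)}, $c(t_1)=c_1$ and $\tv c(t)\le\tv c_1$.
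\end{lemma}

\begin{proof}
Take a grid $(t^n,x_i)$ with $2\|F\|_\infty\Delta t\le\Delta x\min a'$, and set
\[
B_i^n(\gamma)=\gamma\int_{x_i}^{x_{i+1}}s(t^n,x)\,dx+a(\gamma)\Delta x,\qquad F_i=\psi(t^n,x_i)-\psi(t^{n+1},x_i).
\]
Starting from the cell averages of $c_1$, define the upwind scheme
\[
B_i^{n+1}(c_i^{n+1})=B_i^{n+1}(c_i^n)+F_i^+(c_{i-1}^n-c_i^n)+F_{i+1}^-(c_{i+1}^n-c_i^n).
\]
It is conservative, since $B_i^{n+1}(\gamma)-B_i^n(\gamma)=\gamma(F_i-F_{i+1})$. It is monotone and preserves constants. Applying it to $\max\{c,\gamma\}$ and $\min\{c,\gamma\}$ therefore gives the discrete form of (E1), as in \cite{CM}. The increment $c_i^{n+1}-c_i^n$ is a combination of $c_{i\pm1}^n-c_i^n$ with coefficients in $[0,1/2]$. Hence the total variation does not increase~\cite{Harten}, and for fixed $\Delta t/\Delta x$ the scheme is $\mathbf L^1$-Lipschitz in time. A subsequence converges in $\mathbf L^1_{loc}$ as the mesh vanishes. The discrete $s$ and $F$ converge weakly$^*$ and enter linearly, so the equation and (E1) hold in the limit.
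\end{proof}

Fix $\eps>0$. If $\min a'=0$, replace $a(\gamma)$ by $a(\gamma)+\eps\gamma$. On each strip $n\eps<t\le(n+1)\eps$ we proceed as follows.
\begin{itemize}
\item Let $v^\eps(t,\cdot)$ be the mollification of $(c^\eps(n\eps,\cdot),\bar k)$ on the scale $\eps$.
\item Continue $\psi^\eps$ as the viscosity solution of $\psi_t+f(\psi_x,v^\eps)=0$. Its derivative $s^\eps=\psi^\eps_x$ is the Kruzhkov solution of the corresponding scalar law. It stays in $[0,1]$, because $0$ and $1$ are solutions.
\item Continue $c^\eps$ by Lemma~\ref{passive}, and define $W^\eps$ by \eqref{pot} with $F^\eps=-\psi^\eps_t$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{exist}]
We have $|F^\eps|\le Ls^\eps$. Add (E1) to plus or minus the conservation law for $s(c-\gamma)+a(c)-a(\gamma)$, and integrate over backward cones. This shows that $c^\eps(t,x)$ lies between the bounds of $c^\eps(t',y)$ for $|y-x|\le L(t-t')$. Hence
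\[
\|c^\eps(t)-c^\eps(t')\|_{\mathbf L^1}\le2L|t-t'|\tv\bar c .
\]
Along a subsequence, $c^\eps\to c$ and $v^\eps\to v=(c,\bar k)$ in $\mathbf L^1_{loc}$, $\psi^\eps\to\psi$ locally uniformly, and $|v^\eps_x|\,dt\,dx$ converges to a Radon measure $\mu$. Relations \eqref{pot} and (E1) pass to the limit with $s=\psi_x$ and $F=-\psi_t$. It remains to identify $F$.

Almost every point is a Lebesgue point of $v$ at which $\psi$ is differentiable and $\mu$ has finite density. Move such a point to the origin, and call $v_0,p$ the values of $v,\psi_x$ there. The function $d_\eps(t)=\sup_{|x|\le2Lr}|v^\eps-v_0|$ satisfies
\[
d_\eps(t)\le\int_{-2Lr}^{2Lr}\Big(\frac{|v^\eps-v_0|}{4Lr}+|v^\eps_x|\Big)dx,
\qquad\text{so}\qquad\limsup_{\eps\to0}\int_{-r}^0d_\eps\,dt=o(r).
\]
Up to an error $Cd_\eps(t)$, $\psi^\eps$ solves $\psi_t+f(\psi_x,v_0)=0$ in this rectangle. Comparing it with the affine solution of slope $p$ gives $\psi(0,0)=\psi(-r,0)-rf(p,v_0)+o(r)$. Thus $F=f(s,c,\bar k)$ a.e.
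\end{proof}

\section{Entropy Estimates}\label{s3}

From now on the hypotheses of Theorem~\ref{main} are in force. Extend $a$, preserving (H3), to a compact interval $J$ with $[0,1]$ in its interior. Let $a_*=\min_Ja'$ and $a^*=\max_Ja'$.

We say that a Lipschitz function $V$ obeys the \emph{maximum principle} if, for $t'<t$,
\begin{equation}\label{mp}
\min_{|y-x|\le L(t-t')}V(t',y)\le V(t,x)\le\max_{|y-x|\le L(t-t')}V(t',y).
\end{equation}
Equivalently, $V_t\le L|V_x|$ and $V_t\ge-L|V_x|$ in the viscosity sense. In that case each point is joined to the initial time by a \emph{level curve}, that is, an $L$-Lipschitz curve on which $V$ is constant. To see this, apply the intermediate value theorem on small time steps and pass to the limit. Level curves with different values do not meet. So every finite sequence of strictly alternating values of $V(t,\cdot)$ is taken, in the same order, at all earlier times.

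A function of one variable is a \emph{valley} if it is first nonincreasing and then nondecreasing, and a \emph{hill} if its opposite is a valley. Monotone functions are both. Under \eqref{mp}, valleys, hills and piecewise monotone profiles keep their type.

\begin{lemma}\label{lmp}
Suppose \eqref{pot} and {\rm(E1)} hold, with $|F|\le Ls$. Then $V_\gamma=W-\gamma\psi-a(\gamma)x$ obeys the maximum principle for each $\gamma\in J$.
\end{lemma}

\begin{proof}
Let $V=V_\gamma$. The entropy in (E1) is $|V_x|$, and its flux $\mathcal F=F|c-\gamma|$ satisfies
\[
|V_x|V_t+\mathcal FV_x=0,\qquad|V_t|=|\mathcal F|\le L|V_x|.
\]
For $\gamma\notin[0,1]$, (E1) holds as an equality. Let $M$ exceed the maximum in \eqref{mp} and put $H=(V-M)^+$. Multiplying (E1) by $H$ gives $\partial_t(H|V_x|)+\partial_x(H\mathcal F)\le0$. Since $H$ vanishes near the base of the cone, $HV_x=0$ a.e.\ in the cone. Then $HV_t=0$ too, so $H=0$ there. The lower bound is symmetric.
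\end{proof}

The function $V_0$ is nondecreasing in $x$ and $V_1$ is nonincreasing. Hence $W_x=c\psi_x+a(c)$ defines $c(t,\cdot)\in[0,1]$ for \emph{every} $t$.

We view $y=\psi(t,x)$ as a nondecreasing curve moving in the plane of points $P=(x,y)$. Suppose $\Theta$ is differentiable at $P=(x,\psi(t,x))$ with gradient $(a(\gamma),\gamma)$. Then $W-\Theta(x,\psi)$ has the same sub- and superdifferentials at $(t,x)$ as $V_\gamma$, and so satisfies the same viscosity inequalities there. We apply this to the centered waves
\[
\Theta_Y(P)=\min_{\gamma\in J}\big[\gamma(y-Y)-a(\gamma)(r-x)\big],\qquad r>0 .
\]
The minimizer $\gamma_Y(P)$ is unique if $x<r$ or $y>Y$. Thus $W-\Theta_Y(x,\psi)$ obeys the maximum principle as long as $\psi(t,r)>Y$. Define the \emph{label}
\[
Y(P,\gamma)=y-a'(\gamma)(r-x),
\]
which increases with $\gamma$ for $x<r$. For $x<r$, the derivative $\partial_x[W-\Theta_Y(x,\psi)]$ has the sign of $c-\gamma_Y$, which is the sign of $Y(P,c)-Y$.

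The \emph{reflection} $(\psi,W)(t,x)\mapsto-(\psi,W)(t,-x)$ preserves the conclusion of Lemma~\ref{lmp} and reverses the sign $\iota$.

\begin{lemma}\label{oleinik}
Let $(\psi_n,W_n)\to(\psi,W)$ locally uniformly, each pair satisfying the conclusion of Lemma~\ref{lmp} with $s_n,c_n\in[0,1]$. Let the initial concentrations be one-sided Lipschitz, uniformly in $n$. Then each $(t_0,x_0)$ has a neighborhood, a sign $\iota$ and a constant $K$ such that $\iota c_n(t,x)+Kx$ is nondecreasing in $x$ there, for all large $n$.
\end{lemma}

\begin{proof}
Normalize $x_0=0=\psi(t_0,0)$. Up to reflection, one of the two cases below occurs. We claim that, for small $r$, large $n$, $t$ near $t_0$ and all $Y\in[-a^*r,-a_*r]$, the function $V=W_n-\Theta_Y(x,\psi_n)$ is a valley at time $t$.

Suppose first that $\psi(t_1,0)<0$ for some $t_1<t_0$. For small $r$ we have $\psi_n(t_1,r)<Y<\psi_n(t,r)$. Consider the last time before $t$ at which $\psi_n(\cdot,r)=Y$. At that time $\gamma_Y=\max J$ for $x<r$ and $\gamma_Y=\min J$ for $x>r$. So $V$ is a valley then, and it remains one until time $t$.

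Suppose next that $\psi(\cdot,0)=0$ on $[0,t_0]$ and that the data have $\iota=1$ near $0$. Then $\psi_n(\cdot,r)>Y$ up to time $t$, and it suffices to examine time $0$. The label $Y(P,\bar c_n)$ is smaller than $Y$ for $x<-a^*r/a_*$. On $[-a^*r/a_*,r]$ its distributional derivative is at least $a_*-CKr>0$. Finally $V_x>0$ for $x>r$. This proves the claim.

Near $(t_0,0)$ the labels $Y(P,c_n)$ lie in $]-a^*r,-a_*r[$. By the claim they are nondecreasing in $x$. Solving $a'(c_n)=(\psi_n-Y(P,c_n))/(r-x)$ for $c_n$ gives the result with $\iota=1$.
\end{proof}

\begin{lemma}\label{closed}
In Lemma~\ref{oleinik}, let $(\psi_n,W_n)$ be entropy solutions with permeability $\bar k$, or the approximations of Section~\ref{s2} with $\eps_n\to0$. Then the limit is an entropy solution, and $c_n\to c$ a.e.
\end{lemma}

\begin{proof}
Let $(t_n,x_n)\to(t_0,x_0)\in\Omega$, say with $\iota=1$. Suppose $c_n(t_n,x_n\pm)$ has a cluster point larger than $\gamma$. Along a subsequence, $c_n(t_n,\cdot)\ge\gamma$ on an interval of fixed length to the right of $x_n$. There $V_\gamma$ is nondecreasing, and this property passes to the limit. So $c(t_0,x_0+)\ge\gamma$. Arguing in the same way on the left, we find that all cluster points lie between $c(t_0,x_0-)$ and $c(t_0,x_0+)$. These two numbers belong to $[c_*,c^*](t_0,x_0)$, by the continuity of the $V_\gamma$ in time.

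Hence $c_n\to c$ a.e., and (E2) follows from the stability of viscosity solutions. Applied to the constant sequence $(\psi,W)$, the same argument gives $c_*=c^*$ a.e. Then (E2) yields $\psi_t=-f(\psi_x,c,\bar k)$ a.e. The remaining relations are linear in $s,F$ and pass to the limit.
\end{proof}

The direction of the flow is recorded by
\[
\phi=\psi-\int_0^xz(\bar k(y))\,dy .
\]
Almost everywhere, $\phi_x\ge0$ implies $\psi_t\le0$, and $\phi_x\le0$ implies $\psi_t\ge0$.

\begin{lemma}\label{sturm}
For an entropy solution, $\phi$ obeys \eqref{mp} with $y$ restricted to $[x-L(t-t'),x]$. Its level curves can thus be taken with speeds in $[0,L]$.
\end{lemma}

\begin{proof}
Take continuous functions $z_n\ge z(\bar k(x\pm))$ converging to $z(\bar k)$ in $\mathbf L^1_{loc}$. By (H1), $-f\le L(z-\sigma)^+$. By (H2), the extrema in (E2) are attained at $\kappa=\bar k(x\pm)$. So $V=\psi-\int_0^xz_n$ satisfies $V_t\le L(V_x)^-$ in the viscosity sense. This gives the upper bound for $V$, and then for $\phi$. For the lower bound use $z_n\le z(\bar k(x\pm))$ and $f\le L(\sigma-z)^+$.
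\end{proof}

Consequently \emph{the class of data in Theorem~\ref{main}(ii) is invariant under every entropy solution}. Indeed, $c(t,\cdot)$ is one-sided Lipschitz by Lemma~\ref{oleinik} and constant near $\pm\infty$ by Lemma~\ref{lmp}, while $\phi(t,\cdot)$ is piecewise monotone by Lemma~\ref{sturm}.

\section{Local Structure of Solutions}\label{s4}

Fix data as in Theorem~\ref{main}(ii) and a point of the initial line. We move this point to the origin, with $\psi=\phi=W=0$ there, and write $\psi_0,\phi_0,W_0$ for the initial values. All statements below concern a small neighborhood of the origin. The letter $C$ denotes constants independent of that neighborhood, and $\eta$ denotes quantities that tend to $0$ with its diameter.

Let $\iota$ be a sign for which $\bar c$ is one-sided Lipschitz near $0$. Put $k_l=\bar k(0-)$, $k_r=\bar k(0+)$, $z_l=z(k_l)$, $z_r=z(k_r)$, $c_r=\bar c(0+)$ and $\alpha_r=a'(c_r)$. Mark a side of the origin with $+$ if $\phi_0$ is nondecreasing on that side near $0$, and with $-$ otherwise. On a side marked $-$, $\phi_0$ is nonincreasing and nonzero, and $z>0$. This gives four types of points.

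\begin{lemma}\label{types}
\begin{enumerate}[\rm(i)]
\item For type $(+,+)$ we have $\phi_x\ge0$, and for type $(-,-)$ we have $\phi_x\le0$.
\item For type $(+,-)$, each $\psi(\cdot,x)$ is a hill. Moreover $\phi_x\ge0$ for $x<0$, and also in the open set where $\psi(t,x)<\max_{\tau\le t}\psi(\tau,x)$.
\item For type $(-,+)$, each $\psi(\cdot,x)$ is a valley and $\phi\ge0$. Moreover $\phi_x\le0$ for $x<0$ and $\phi_x\ge0$ for $x>Lt$. If $z_r=0$, then $\psi(\cdot,0)=0$. If $z_r>0$, then $\psi(t,0)>0$ for $t>0$, and $\phi_x\le0$ for $x<bt$, where $b>0$ depends only on $f,k_l,k_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following level curves back to time $0$ gives (i), the bound $\phi\ge0$, and the statements for $x<0$ and $x>Lt$. Of two level curves with different values issued from the same $x$, the later one ends further to the left. So $\phi(\cdot,x)$ is a hill or a valley if $\phi_0$ is. In (ii), suppose that $\phi(t,x)$ is smaller than both $\phi(t_1,x)$ and $\phi(t,x_1)$, with $t_1<t$ and $x_1<x$. The three level curves then contradict the fact that $\phi_0$ is a hill. This proves (ii).

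In (iii) with $z_r=0$, we have $\psi_t\ge0$ on the left and $\psi_t\le0$ on the right, so $\psi(\cdot,0)=0$. Let $z_r>0$ and $z_0=\min\{z_l,z_r\}$. Choose $b>0$ with $|f|\ge b|\sigma-z(\kappa)|$ for $\sigma\ge z_0/2$ and $\kappa=k_l,k_r$.

Suppose $\phi(t,x_1)<\phi(t,x_2)$ with $x_1<x_2$. Consider the set to the right of the level curve from $(t,x_1)$ where $\phi>\phi(t,x_1)$. In it $x>0$ and $\phi_x\ge0$, since $\phi$ is a valley in $x$. Hence $\phi_t+b\phi_x\le0$ there. The backward line of speed $b$ from $(t,x_2)$ therefore stays in this set, and $x_2>bt$.

Finally, fix small $0<x_1<\rho$, and take continuous $z_n$ with $z_0\le z_n\le z(\bar k(x\pm))$ converging to $z(\bar k)$. For $\eps\le z_0/2$, the function $\int_0^xz_n+\eps(bt/2-x-x_1)$ is a strict classical subsolution for all coefficients in $\mathcal K$. By (E2), and letting $n\to\infty$, the function $\phi-\eps(bt/2-x-x_1)$ attains its minimum over $[0,\rho/L]\times[-\rho,\rho]$ on the bottom or the sides. There it is nonnegative for small $\eps$, because $\phi\ge0$, and $\phi\ge\phi_0(-x_1)>0$ for $x\le-x_1$. Thus $\psi(t,0)>0$ for $t>2x_1/b$, and $x_1$ is arbitrary.
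\end{proof}

We now express $c$ in terms of $\psi$. Assume $\iota=1$. Fix $r$ so small that the initial label is strictly increasing for $|x|\le r/2$. Fix a compact interval $I\subset\,]-a^*r,-a_*r[$ with $[-a'(0)r,-a'(1)r]$ in its interior. Near the origin, $Y(P,\gamma_Y(P))=Y$ for $Y\in I$. Define
\[
\mu_Y=\min_{|x|\le r/2}\big[W_0(x)-\Theta_Y(x,\psi_0(x))\big],\qquad w(P)=\max_{Y\in I}\big[\Theta_Y(P)+\mu_Y\big],
\]
and let $Y_-(P)\le Y_+(P)$ be the extreme maximizers. These objects depend only on the data. On the initial curve $w=W_0$, since the initial label is a maximizer there.

Set $\ell_\alpha(x,y)=y+\alpha x$. If $Y=Y_+(R)>Y_-(\tilde R)=\tilde Y$, then $\Theta_Y-\Theta_{\tilde Y}$ is at least as large at $R$ as at $\tilde R$. The mean value theorem gives
\begin{equation}\label{mono}
Y_+(R)>Y_-(\tilde R)\quad\Longrightarrow\quad\ell_\alpha(R-\tilde R)\ge0,
\end{equation}
where $\alpha\in[a_*,a^*]$ is the slope of the chord of $a$ between $\gamma_Y$ and $\gamma_{\tilde Y}$ at an intermediate point. In particular, $Y_+(R)\le Y_-(\tilde R)$ whenever $\ell_\alpha(\tilde R-R)>0$ for all $\alpha\in[a_*,a^*]$.

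Let $\mathcal Q=\{x>0,\ y\ge0\}$. Since $Y_+$ and $-Y_-$ are upper semicontinuous, we obtain
\begin{equation}\label{quad}
Y_+\le Y_+(0)+\eta,\qquad|Y_\pm-Y_+(0)|\le\eta\ \text{ in }\mathcal Q,\qquad|Y_\pm-Y_-(0)|\le\eta\ \text{ in }-\mathcal Q .
\end{equation}
Approaching the origin along the initial curve shows that $Y_+(0)=Y(0,c_r)$. The \emph{record curve} is the graph of $\Gamma_t(x)=\max_{\tau\le t}\psi(\tau,x)$, which is nondecreasing and $1$-Lipschitz.

\begin{lemma}\label{rep}
Let $\iota=1$. Suppose that the functions $\psi(\cdot,x)$ are {\rm(a)} all valleys, or {\rm(b)} all hills. Let $t>0$, $P=(x,\psi(t,x))$ and $\gamma\in\{c_*,c^*\}(t,x)$. Then there is a point $R=P-h(1,-a'(\gamma))$, $h\ge0$, such that
\begin{equation}\label{label}
Y_-(R)\le Y(P,\gamma)\le Y_+(R).
\end{equation}
In case {\rm(a)} $R=P$, and in case {\rm(b)} $R\in\Gamma_t$. In both cases $W$ is determined by $\psi$ and the data.
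\end{lemma}

\begin{proof}
\textbf{1.} The maximum principle for $W-\Theta_Y$ gives $W\ge w(x,\psi)$. Put
\[
\Xi(x,y)=\max_{\gamma\in J}[\gamma y+a(\gamma)x],\qquad\text{so that}\qquad w(P)\le w(Q)+\Xi(P-Q).
\]
If $Q$ lies strictly above $\Gamma_t$, the maximizer in $\Xi(P-Q)$ is unique along the solution up to time $t$. So the maximum principle applies to $W-\Xi(P-Q)$. By continuity,
\begin{equation}\label{upper}
W(t,x)\le w(Q)+\Xi(P-Q)\qquad\text{for all }Q\in\Gamma_t .
\end{equation}
In particular $W=w(P)$ when $P\in\Gamma_t$. Wherever $W=w(P)$, the function $W-\Theta_Y$ has a minimum for each maximizer $Y$. At almost all such points, therefore, $c=\gamma_Y(P)$ and \eqref{label} holds with $R=P$.

\textbf{2.} Let $\Gamma$ be a record curve, and let $P$ lie strictly below it. For $Y\in I$, the half line $P-h(1,-a'(\gamma_Y(P)))$ meets $\Gamma$ at one point $R(Y)$, which depends continuously on $Y$. The interval-valued map $Y\mapsto[Y_-,Y_+](R(Y))$ has closed graph, hence a fixed point $Y$. Let $R=R(Y)$. Since $\gamma_Y$ is constant on the half line and $a$ is concave,
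\begin{equation}\label{line}
\Theta_Y(P)-\Theta_Y(R)=\Xi(P-R).
\end{equation}
By \eqref{mono}, the maximizers on $\Gamma$ are $\le Y$ to the left of $R$ and $\ge Y$ to its right. Differentiating along $\Gamma$, we see that $R$ minimizes $w-\Theta_Y$ on $\Gamma$.

\textbf{3.} In case (a) take $\Gamma=\Gamma_0$. As the initial label is strictly increasing, $(w-\Theta_Y)(R)=\mu_Y$. By \eqref{line}, the inequalities $\Theta_Y+\mu_Y\le w\le w(R)+\Xi(\cdot-R)$ are equalities at $P$. Thus $w$ is differentiable below the initial curve, with gradient of the form $(a(\gamma),\gamma)$. Let $V=W-w(x,\psi)\ge0$. Where $\psi<\psi_0$ it satisfies $V_t\le L|V_x|$. Where $\psi\ge\psi_0$ we have $P\in\Gamma_t$, because $\psi(\cdot,x)$ is a valley; so $V$ takes its minimum value $0$, and the same inequality holds. Hence $V=0$, and Step~1 applies.

\textbf{4.} In case (b), let $(t,x)$ belong to the open set $O=\{(\tau,x'):\psi(\tau,x')<\Gamma_\tau(x')\}$. Take $\Gamma=\Gamma_t$ in Step~2 and put $V=W-\Theta_Y(x,\psi)$. Since $\psi(\cdot,x')$ is a hill, $\Gamma_\tau(x')=\Gamma_t(x')$ at the points of $O$ with $\tau\le t$. So a backward level curve of $V$ from time $t$ leaves $O$ at a point whose image lies on $\Gamma_t$ and where $W=w$. Hence $V(t,\cdot)\ge(w-\Theta_Y)(R)$ near $x$. Equality holds at $x$ by \eqref{upper} and \eqref{line}. This determines $W(t,x)$ and gives $c=\gamma_Y(P)$ a.e.\ in $O$.

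We have proved \eqref{label} a.e.\ with $\gamma=c$. It extends to $c_*$ and $c^*$ by semicontinuity.
\end{proof}

For $\iota=-1$ we use the reflected statement. For either sign, then, $\Gamma_t=\iota\max_{\tau\le t}\iota\psi(\tau,\cdot)$ and $R=P-\iota h(1,-a'(\gamma))$. A tilde will mark the objects attached to a second entropy solution with the same data, evaluated at a second point $(\tilde t,\tilde x)$.

\begin{theorem}\label{conc}
There is a constant $C_0$ with the following property. Let $\gamma,\tilde\gamma$ be as in Lemma~\ref{rep}, with $|\gamma-\tilde\gamma|>C_0|P-\tilde P|$, and put $\varsigma=\iota\sign(\gamma-\tilde\gamma)$.
\begin{enumerate}[\rm(a)]
\item If all $\iota\psi(\cdot,x)$ and $\iota\tilde\psi(\cdot,x)$ are valleys, then $\varsigma\,\ell_\alpha(P-\tilde P)\ge0$ for some $\alpha\in[a_*,a^*]$.
\item If they are all hills, and are nonincreasing for $x=0$, then for some $\alpha\in[a_*,a^*]$
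\[
\varsigma\,\ell_\alpha(P-\tilde P)\ge C^{-1}|\gamma-\tilde\gamma|\,h-\eta\,e,\qquad e=\big|\Gamma_t-\tilde\Gamma_{\tilde t}\big|(x-\iota h).
\]
\end{enumerate}
If $\iota=1$, then $\alpha\ge\alpha_r-\eta$. If $R,\tilde R\in\mathcal Q$, then $|\alpha-\alpha_r|\le\eta$. Independently of the size of $\gamma-\tilde\gamma$, we have $\gamma\le c_r+\eta$ if $\iota=1$, and $|\gamma-c_r|\le\eta$ if $R\in\mathcal Q$.
\end{theorem}

\begin{proof}
By reflection assume $\iota=1$. We treat $\gamma>\tilde\gamma$; the other case differs only in signs. For large $C_0$ we have $Y(P,\gamma)>Y(\tilde P,\tilde\gamma)$. By \eqref{label} and \eqref{mono}, $\ell_{\alpha'}(R-\tilde R)\ge0$ for some $\alpha'$. This proves (a).

In case (b) take $\alpha=(a'(\gamma)+a'(\tilde\gamma))/2$. Then
\[
\ell_\alpha(P-\tilde P)=\ell_\alpha(R-\tilde R)+\tfrac12\big(a'(\tilde\gamma)-a'(\gamma)\big)(h+\tilde h).
\]
We can write $R-\tilde R=(d,\sigma d+e')$ with $\sigma\in[0,1]$ and $|e'|=e$. Therefore
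\[
\ell_\alpha(R-\tilde R)=\frac{\sigma+\alpha}{\sigma+\alpha'}\,\ell_{\alpha'}(R-\tilde R)+\frac{\alpha'-\alpha}{\sigma+\alpha'}\,e'\ge-\frac{|\alpha-\alpha'|}{a_*}\,|e'| .
\]
Both record curves pass through the origin. If $R,\tilde R$ lie both in $\mathcal Q$ or both in $-\mathcal Q$, then $|\alpha-\alpha'|\le\eta$ by \eqref{quad}. Otherwise their abscissas have a nonpositive product, and the decomposition holds with $e'=0$. This proves (b). The last assertions follow from \eqref{quad} and \eqref{label}.
\end{proof}

\section{Uniqueness and Stability}\label{s5}

We compare $\psi$ with a displaced copy of $\tilde\psi$ on a box $\mathcal B=[0,t_*]\times[-\rho,\rho]$, with $t_*\ll\rho\ll1$, or on one half of it. Put
\[
G(t,x,\omega)=\psi(t,x)-\tilde\psi(t+T,x+X)-Z .
\]
Here $\omega$ ranges over a cube, and $T\ge0$, $X$, $Z$ are $\mathbf C^1$ in $(t,x)$ and affine in $\omega$. The function $Z$ may also depend smoothly on $y=\psi(t,x)$, with $Z_y\le0$. We specify $T,X,Z$ by writing the affine function
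\[
U=\tilde q\,T+\tilde p\,X+Z
\]
of $(\tilde q,\tilde p)$. At a point where $\psi=\tilde\psi$, we have $G<0$ if $U$ is bounded below by a positive number on the gradients $(\tilde\psi_t,\tilde\psi_x)$ near the displacement segment.

Suppose $G<0$ on the bottom and the sides of the box. Then either $G<0$ everywhere, or $G$ has a first zero in time, which we call a \emph{contact}. At a contact we set $(\tilde t,\tilde x)=(t+T,x+X)$. Then $P-\tilde P=(-X,Z)$, and we write
\[
S=\ell_\alpha(P-\tilde P)=Z-\alpha X .
\]

\begin{lemma}\label{contact}
At a contact there are a limit $(q,p)$ of supergradients of $\psi$ at points tending to $(t,x)$, and a limit $(\tilde q,\tilde p)$ of subgradients of $\tilde\psi$ at points tending to $(\tilde t,\tilde x)$, such that $\omega$ minimizes $U$ and
\begin{gather}
(1-U_y)\,p=\tilde p+U_x,\qquad(1-U_y)\,q\ge\tilde q+U_t,\label{c1}\\
q\le-f(p,\gamma,\kappa),\qquad\tilde q\ge-f(\tilde p,\tilde\gamma,\tilde\kappa).\label{c2}
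\end{gather}
Here $\gamma,\tilde\gamma$ are as in Lemma~\ref{rep}, $\kappa\in\{\bar k(x\pm)\}$ and $\tilde\kappa\in\{\bar k(\tilde x\pm)\}$.
\end{lemma}

\begin{proof}
Let the contact be at $A_0=(t_0,x_0)$, $\omega_0$. Maximize locally in $A=(t,x)$, $\tilde A$ and $\omega$ the function
\[
\psi(A)-\tilde\psi(\tilde A)-Z-n|\tilde A-A-(T,X)|^2-n[(t-t_0)^+]^2-|A-A_0|^2-|\omega-\omega_0|^2 .
\]
The maximum points converge to the contact. The vector $-2n(\tilde A-A-(T,X))$ is a subgradient of $\tilde\psi$, and so it is bounded. Since $1-Z_y\ge1$, maximality in $A$ yields a supergradient of $\psi$ satisfying \eqref{c1} up to $o(1)$. Maximality in $\omega$ gives in the limit the first order condition for a minimum of the affine function $U$. Finally \eqref{c2} follows from (E2) and the upper semicontinuity of $\mathcal K$. By (H2), the extrema are attained at corners of $\mathcal K$.
\end{proof}

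The vectors $(q,p)$ and $(\tilde q,\tilde p)$ inherit every weak linear inequality that the corresponding gradient satisfies a.e.\ nearby. If the displacement is put on $\psi$, that is, $G=\psi(t,x-X)-\tilde\psi(t,x)-Z$ with $Z_y=0$, the same proof gives the lemma with $U=pX+Z$.

Let $j=1$ if $k_l\le k_r$, and $j=-1$ otherwise. At every contact below we will have $x\tilde x>0$ or $jX>0$. Then $\kappa\le\tilde\kappa$, so by (H2) we may replace $\tilde\kappa$ by $\kappa$ in \eqref{c2}. We omit $\kappa$ from now on. By (H2) again,
\begin{equation}\label{rule}
D:=f(\tilde p,\tilde\gamma)-f(\tilde p,\gamma)>0\quad\Longrightarrow\quad|\gamma-\tilde\gamma|\ge D/C,\qquad\varsigma=\iota\sign f(\tilde p,\gamma).
\end{equation}
In particular Theorem~\ref{conc} applies when $D$ is large compared with $|X|+|Z|$.

\begin{theorem}\label{local}
Two entropy solutions with the same data, as in Theorem~\ref{main}{\rm(ii)}, coincide near the origin.
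\end{theorem}

\begin{proof}
By Lemma~\ref{rep} it is enough to prove $\psi=\tilde\psi$. Each estimate below also holds with the two solutions exchanged. Put $\alpha_0=a_*/2$.

\paragraph{1. The basic comparison.} Inside one layer, take
\[
U=\delta(t,x)\,[\alpha_0+z+\omega(\tilde p-z)],\qquad\delta>0,\qquad\delta_t\ge L|\delta_x|+N\delta,
\]
with $N$ large. Then $S>0$ for $\omega=0$ and $S<0$ for $\omega=1$. Consider two situations.
\begin{itemize}
\item Both $\phi_x$ and $\tilde\phi_x$ have the same fixed sign $\pm$. We fix $\omega\in\{0,1\}$ so that $\sign S=\mp\iota$.
\item $\iota=-1$. We let $\omega$ range over $[0,1]$. At a contact, $\omega=0$ if $\tilde p>z$ and $\omega=1$ if $\tilde p<z$.
\end{itemize}
At a contact, \eqref{c1}--\eqref{c2} give $D\ge U_t-L|U_x|\ge N\alpha_0\delta$. In both situations \eqref{rule} yields $\varsigma S<0$. So no contact exists if Theorem~\ref{conc}(a) applies, or if (b) applies with $e=0$. We use this three times.

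First, let $k_l=k_r$ and let the type be $(+,+)$ or $(-,-)$. Take
\[
\delta=e^{Nt}\big(\eps+\rho^{-1}[(|x|+Lt-\rho/2)^+]^2\big).
\]
On the sides $G<0$, since $|\psi-\tilde\psi|\le2Lt_*\ll\rho$. Letting $\eps\to0$ gives $\psi=\tilde\psi$ near the origin. This argument only needs $\bar k$ constant and $\phi_0$ monotone near the point. Whatever the type of the origin, it therefore applies at all nearby points $x\ne0$. Hence:
\begin{equation}\label{side}
\text{for small }0<\rho_1<\rho,\quad\psi=\tilde\psi\ \text{ on }\ \rho_1\le|x|\le2\rho\ \text{ for a positive time.}
\end{equation}
We always take $t_*$ so small that this holds for $\rho/2\le|x|\le2\rho$ and $t\le t_*$.

Second, suppose $\psi=\tilde\psi$ on $x=0$, and take $\delta=\eps e^{Nt}$. A contact with $x\le0\le\tilde x$ is impossible, since then $\psi(t,x)\le\psi(t,0)\le\tilde\psi(t,\tilde x)$ and $Z>0$. Thus the comparison can be made on each half box separately.

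Third, let the left side be marked $+$. Put the displacement on $\psi$, take $\delta=\eps e^{Nt}/|x|$, and work in the part of the left half box where $\delta\le\rho$. We have $G<0$ where $\delta=\rho$. Now $U_x\ge0$, so $p\ge\tilde p\ge z_l$ and $f(p,\gamma)\ge f(\tilde p,\gamma)$ by (H1). Thus $D\ge U_t\ge N\alpha_0\delta$ still holds. Theorem~\ref{conc}(a) applies, except for type $(+,-)$ with $\iota=1$. There (b) applies with $e=0$, since $\Gamma_t=\tilde\Gamma_t=\psi_0$ for $x\le0$. Hence $\psi=\tilde\psi$ for $x\le0$.

The last two arguments settle type $(+,+)$, type $(+,-)$ with $\iota=-1$, and type $(-,+)$ with $z_r=0$. In the last of these, $\psi(\cdot,x)$ is monotone for every $x$, so (a) applies for either $\iota$.

\paragraph{2. Type $(-,-)$.} Take
\[
U=(K-1)t\,\tilde q+\delta\,(2+a^*+j\tilde p),\qquad\delta=\eps e^{Nt},\qquad K\ge1 .
\]
At a contact, $p=\tilde p$, $\tilde q\ge0$ and $q\ge K\tilde q+N\delta$. Hence $f(p,\gamma)<0$ and
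\[
|f(p,\gamma)|\ge K|f(p,\tilde\gamma)|+N\delta .
\]
If $\iota=1$, take $K=1$. Then $\varsigma=-1$ and $S>0$, which contradicts Theorem~\ref{conc}(a). So $\psi=\tilde\psi$.

If $\iota=-1$, a large $K$ excludes contacts by (H2), and $\psi(t,0)\le\tilde\psi(Kt,0)$. Hence either both potentials vanish on $x=0$ for a positive time, and Step~1 concludes, or both are positive there for all small $t>0$. We return to this last case in Step~6.

\paragraph{3. A reversal with $\iota=1$: the displacement.} Let the type be $(+,-)$, or $(-,+)$ with $z_r>0$. For $(+,-)$ we work on the right half box, since $\psi=\tilde\psi$ for $x\le0$. For $(-,+)$ we work on all of $\mathcal B$. Put $z=z_r>0$ and $m=m(c_r,k_r)$. We fix the following constants, in order and independently of the box.

Choose $p_1\in\,]0,m/2[$ so that $f<0$ and $\partial_\sigma f/f\ge2/a_*$ on $]0,2p_1]$ in the layers under consideration. Choose $b_1\in\,]0,1]$ so that $|f(\sigma,\gamma,k_r)|\ge2b_1|\sigma-z|$ for $\sigma\ge p_1$.

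For $(+,-)$ let $\xi\equiv1$. For $(-,+)$ choose a smooth nondecreasing $\xi$ with
\[
\xi(u)=\frac{j\,a_*}{2+2a^*}\ \text{ for }u\le u_0,\qquad\xi(u)=1\ \text{ for }u\ge b/4,\qquad u\,\xi'(u)\le a_*/8 .
\]
This is possible for small $u_0>0$. For $(-,+)$, we call $\{x\le u_0(t+\eps)\}$ the \emph{left zone}; for $(+,-)$ the left zone is empty. Let $\nu>0$ be small, $\nu_0=\nu b_1(\alpha_r+z)/4$ and $\beta=\alpha_r+2\nu_0$.

Suppose $\theta=\sup_{\mathcal B}|\psi-\tilde\psi|/t$ is positive. Note that $\theta\le2L$. Put $\lambda=\lambda_0\theta$, with $\lambda_0$ a small constant, and $\delta=\lambda(t+\eps)$. For $\omega\in[0,1]^2$ define
\begin{equation}\label{U3}
U=\delta\Big\{m+\beta+\xi\Big(\frac x{t+\eps}\Big)(\tilde p-m)+\nu\omega_1\big[\tilde q+b_1(\tilde p-z)\big]+\nu\omega_2\big[\tilde p-p_1-E\big]\Big\}.
\end{equation}
The parameter $\omega_1$ detects the direction of the flow, and $\omega_2$ acts near vacuum. The corrector is
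\[
E(t,\cdot)=N\,\delta^{-2}\varrho(\cdot/\delta)*\hat Y,\qquad\hat Y=(Y_+-Y_+(0))^+,
\]
evaluated at $P$. Here $\varrho\ge0$ is smooth, compactly supported and equal to $1$ on a large square, and $N$ is large. The box is chosen after all these constants, and $\eps$ last.

By \eqref{quad} and \eqref{mono},
\[
0\le E\le p_1,\qquad\delta|E_t|\le\eta\lambda,\qquad E_x\ge a_*E_y\ge0 .
\]
In particular $|X|+|Z|\le C\delta$, with $C$ independent of $N$ and $\varrho$. By \eqref{mono}, there is a constant $K$ such that $\hat Y(x',y+K\delta)-\hat Y(x',y-K\delta)\ge Y_+(\tilde P)-Y_-(P)$ whenever $|x'-x|\le\delta$ and $P\in\mathcal Q$. We take the square to contain $[-1,1]\times[-K,K]$ in its interior. Integrating in $x'$ gives
\begin{equation}\label{gain}
\delta E_y\ge N\,[Y_+(\tilde P)-Y_-(P)]\qquad\text{if }P\in\mathcal Q .
\end{equation}

For small $\nu$, the braces in \eqref{U3} are at least $3a_*/8$ for all $|\tilde q|\le L$ and $\tilde p\in[0,1]$. Hence $G<0$ on the bottom and the sides, and $U_t\ge\lambda a_*/8$. In the left zone $jX>0$. Outside it $x,\tilde x>0$, as $\lambda_0$ is small. Moreover
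\[
S/\delta=m+\beta-\xi(\alpha+m)-\nu\omega_1b_1(\alpha+z)-\nu\omega_2(\alpha+p_1+E).
\]
Therefore, with a small constant $\omega_*\in\,]0,1[$:
\begin{itemize}
\item[(S1)] $S\ge\nu_0\delta$ in the left zone;
\item[(S2)] $S\ge\nu_0\delta$ if $\omega_1=0$, $\omega_2\le\omega_*$ and $|\alpha-\alpha_r|\le\eta$;
\item[(S3)] $S\le-\nu_0\delta$ if $\xi=\omega_1=1$ and $\alpha\ge\alpha_r-\eta$.
\end{itemize}
We use Theorem~\ref{conc}(a) for $(-,+)$, and (b) for $(+,-)$, where $e\le\theta t+LT\le C\delta$. Since $\delta\le\eta\lambda$,
\begin{equation}\label{use}
D\ge\lambda a_*/10\quad\Longrightarrow\quad S\,\sign f(\tilde p,\gamma)\ge-\eta\delta .
\end{equation}
Finally, outside the left zone we have
\begin{equation}\label{inQ}
R=P\in\mathcal Q,\qquad\tilde R=\tilde P\in\mathcal Q .
\end{equation}
For $(-,+)$ this always holds, since $\phi,\tilde\phi\ge0$. For $(+,-)$ it holds when $p,\tilde p<z$, because both points then lie on their record curves by Lemma~\ref{types}(ii).

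\paragraph{4. A reversal with $\iota=1$: there is no contact.} Suppose first that $\omega_2=0$, so that $\tilde p\ge p_1$. Then $p-\tilde p=\lambda\xi'(\tilde p-m)$. Where $\xi'\ne0$ we have $|\gamma-c_r|\le\eta$, and $f(p,c_r)\ge f(\tilde p,c_r)$ because $p$ is further from $m$ than $\tilde p$. Thus $f(p,\gamma)\ge f(\tilde p,\gamma)-\eta\lambda$, and
\begin{equation}\label{sand}
-f(\tilde p,\tilde\gamma)\le\tilde q\le-f(\tilde p,\gamma)-\lambda a_*/10 .
\end{equation}
In particular $f(\tilde p,\gamma)\ne0$ and \eqref{use} applies.

Let $f(\tilde p,\gamma)<0$. In the left zone (S1) is contradicted. Outside it, $\tilde q\ge2b_1(z-\tilde p)>0$, so $\omega_1=0$. Then \eqref{inQ} holds and (S2) is contradicted.

Let $f(\tilde p,\gamma)>0$, so that $\tilde q<0$. If $\xi=1$, then \eqref{sand} gives $\omega_1=1$, and (S3) is contradicted. If $\xi<1$, the type is $(-,+)$, and Lemma~\ref{types}(iii) gives
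\[
0<bt\le\tilde x\le b(t+\eps)/2 .
\]
So $t\le\eps$, and both points are within $C\eps$ of the origin. As $\eps\to0$ we get $\gamma\le c_r+o(1)$ and $\tilde\gamma=c_r+o(1)$. This is incompatible with $\gamma-\tilde\gamma\ge\lambda/C$.

Suppose next that $\omega_2>0$, so that $\tilde p\le2p_1$. Put $\mu=-U_y=\delta\nu\omega_2E_y\ge0$. By \eqref{c1}, $0\le p\le\tilde p-a_*\mu$. The choice of $p_1$ gives $|f(p,\gamma)|\le e^{-2\mu}|f(\tilde p,\gamma)|$. Then \eqref{c1}--\eqref{c2} yield
\[
e^{-\mu}|f(\tilde p,\gamma)|\ge|f(\tilde p,\tilde\gamma)|+\lambda a_*/8 .
\]
By (H2), $\tilde\gamma-\gamma\ge(\mu+\lambda)/C$, and by \eqref{use}, $S\le\eta\delta$. So (S1) excludes the left zone, and \eqref{inQ} holds. If $\omega_2\le\omega_*$, then $\tilde p=p_1+E\ge p_1$. Hence $\omega_1=0$ as before, and (S2) is contradicted. If $\omega_2>\omega_*$, then \eqref{gain} and \eqref{label} give
\[
\mu\ge C^{-1}N(\tilde\gamma-\gamma-C\delta)\ge\tfrac12C^{-1}N(\tilde\gamma-\gamma),
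\]
with $C$ independent of $N$. For large $N$ this contradicts $\mu\le C(\tilde\gamma-\gamma)$.

Thus $G<0$. Taking $\omega=0$ and $\eps\to0$ gives $\psi-\tilde\psi\le(2+\beta)\lambda t\le\theta t/2$. By symmetry $\theta\le\theta/2$, a contradiction. So $\theta=0$.

\paragraph{5. Type $(-,+)$ with $\iota=-1$ and $z_r>0$: there is no contact.} Here a concentration rarefaction may be centered on the interface, and we also displace in time. Keep $z=z_r$ and $m=m(c_r,k_r)$. Fix, in order, a small $\sigma_0<\frac12\min\{m,z-m\}$, a number $N\ge4L/(b\sigma_0)$ with $N(z-m)\ge L$, and a small $\lambda_0$. Suppose
\[
\theta=\sup_{\mathcal B}\frac{|\psi-\tilde\psi|}{t+|x|}>0,
\]
and put $\lambda=\lambda_0\theta$. For $\omega\in[0,1]$ and small $\tau\ge0$ define
\begin{gather*}
U=(\tau+\lambda t)\,\tilde q+u+g\,[z-m+\omega(\tilde p-z)]+\delta\,(\alpha_0+\xi\tilde p),\\
u=2L\lambda\min\{t,2x^+/b\},\qquad g=N\big(\lambda x^++\min\{x^+,\tau\}\big),\qquad\delta=\eps e^{N't}.
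\end{gather*}
Now $\xi=\xi(x)$ is smooth with values in $[-\alpha_0/2,1]$. It equals $j\min\{1,\alpha_0/2\}$ near $0$, and $1$ for $|x|\ge x_1$. We round the corners of $u$ and $g$ by shifting them to the right by $2\eps^2$ and mollifying in $x$ on the scale $\eps^2$. They change by $O(\eps^2)$, vanish near $\{x\le0\}$, and satisfy
\[
0\le u_x\le\min\{4L\lambda/b,\ \sigma_0g'\},\qquad u\le\sigma_0g,\qquad u_t\ge0 .
\]
For small $\eps$, $x\tilde x\le0$ implies $jX>0$, as required.

Fix $t_1>0$ and put $y_0=\tilde\psi(t_1,0)$, which is positive by Lemma~\ref{types}. Choose $x_1\ll y_0$, then $N'$ large, and then $\eps$ small. We claim that there is no contact with $\tilde t\ge t_1$, provided the box is so small that
\begin{equation}\label{small}
\eta\,\|g'\|_\infty\ll\lambda .
\end{equation}
As $g\le\|g'\|_\infty x^+$, this includes $g\ll\lambda$.

At a contact,
\[
p-\tilde p=u_x+g'\,(\min\{\tilde p,z\}-m)+\delta\xi'\tilde p .
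\]
Where $g'\ne0$ we have $x>0$ and $R\in\mathcal Q$. There $|\gamma-c_r|\le\eta$, and so $|m(\gamma,k_r)-m|\le\sigma_0$. If $|\tilde p-m|>\sigma_0$, the sum of the first two terms has the sign of $\tilde p-m$, and it cannot decrease $f(\cdot,\gamma)$. If $|\tilde p-m|\le\sigma_0$, this sum decreases $f(\cdot,c_r)$ only when $\tilde p<m$ and the sum lies in $]0,u_x]$. The decrease is then at most $C\sigma_0\lambda$, with $C$ independent of $\sigma_0$. Replacing $c_r$ by $\gamma$ costs $\eta\|g'\|_\infty$. In this range $\tilde q\ge|f(\tilde p,\tilde\gamma)|\ge1/C$. In all cases, therefore,
\[
f(p,\gamma)\ge f(\tilde p,\gamma)-\tfrac12\lambda\tilde q^+-L\|\xi'\|_\infty\delta .
\]
For large $N'$, \eqref{c1}--\eqref{c2} give
\begin{equation}\label{slack}
-f(\tilde p,\gamma)\ge(1+\lambda)\tilde q-\tfrac12\lambda\tilde q^++u_t+N'\alpha_0\delta/4 .
\end{equation}

Next we bound $e$ at $x'=x+h$. It vanishes if $x'\le0$. If $x'>0$, both running minima at $x'$ are constant after time $x'/b$, by Lemma~\ref{types}(iii). Using \eqref{side} when $x'>\rho$, we get
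\[
e\le\theta\,(x'+x'/b)+L\big(\lambda x'/b+\min\{\tau,x'/b\}\big)\le C\big(g(x)+\|g'\|_\infty h+\eps^2\big).
\]
Also $|P-\tilde P|\le C(g+\delta)$. So if $|\gamma-\tilde\gamma|\ge(\lambda+N'\delta)/C$, Theorem~\ref{conc}(b) and \eqref{small} give
\begin{equation}\label{use2}
\varsigma S\ge C^{-1}N'\delta h-\eta g-C\eps^2,\qquad S=u+g\,[(1-\omega)z-m-\omega\alpha]+\delta(\alpha_0-\alpha\xi).
\end{equation}

Suppose $\tilde q\ge0$. By \eqref{slack}, $f(\tilde p,\gamma)<0$ and
\[
|f(\tilde p,\gamma)|\ge(1+\lambda/2)\,|f(\tilde p,\tilde\gamma)|+N'\alpha_0\delta/4 .
\]
By (H2), \eqref{use2} holds with $\varsigma=1$. Either $g=0$, or $\tilde p<z$ and $\omega=1$. Since $u\le mg$, we obtain
\[
C^{-1}N'\delta h\le\delta(\alpha_0-\alpha\xi)+C\eps^2 .
\]
For $|x|\ge x_1$ the right side is negative, which is impossible. For $|x|<x_1$ we have $y=\tilde\psi(\tilde t,\tilde x)+Z\ge y_0/2$. The point $R$ lies on $\Gamma_t\le\psi_0$, so $y-a^*h\le(x+h)^+$. Hence $h\ge y_0/C$, which is impossible for large $N'$.

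Suppose $\tilde q<0$. Then $\tilde x\ge b\tilde t\ge bt_1$, so $x>0$. By \eqref{c2}, $\tilde p>z$, and hence $\omega g=0$. It follows that $x\ge b\tilde t-\delta$, $u_t=2L\lambda$ and $g\ge N\lambda bt_1/2$. By \eqref{slack}, $D\ge L\lambda+N'\alpha_0\delta/4$, so \eqref{use2} holds with $\varsigma=-1$. But $S\ge(z-m)g-C\delta$, a contradiction for small $\eps$. The claim is proved.

\paragraph{6. Conclusion for $\iota=-1$.} We apply the claim twice. In both applications $G<0$ on the sides of the box, by \eqref{side}. Indeed, on the left side $\tilde\psi_t\ge0$. On the right side $\tilde\psi_x\ge z$, $u=2L\lambda t$ and $g(z-m)\ge L\tau$.

First take $\tau>0$ small and $t_1=\tau$. Since $\|g'\|_\infty\le N(1+\lambda)$, condition \eqref{small} holds on a smaller box $\mathcal B_1$, which depends on $\lambda$ but not on $\tau$. We check that $G<0$ at $t=0$. For $x\le0$ this follows from $\tilde\psi(\tau,x)\ge\psi_0(x)$. For $x>0$, Lemma~\ref{sturm} gives $\tilde\phi(\tau,x+\omega g)\ge\phi_0(x)-\min\{x,L\tau\}$. Hence
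\[
G\le\min\{x,L\tau\}-(z-m)g-\alpha_0\delta/2<0 .
\]
Thus $G<0$ on $\mathcal B_1$. Let $\eps\to0$ and then $\tau\to0$. The function $G_0$ corresponding to $\eps=\tau=0$ is nonpositive on $\mathcal B_1$.

Now take $\tau=0$. Then $\|g'\|_\infty=N\lambda$, so \eqref{small} holds on $\mathcal B$, whose size can be fixed independently of $\theta$. For small $t_1>0$ we have $G_0(t_1,\cdot)\le0$ on all of $[-\rho,\rho]$. Inside $\mathcal B_1$ this was just proved, and outside it follows from \eqref{side} as on the sides. Hence $G(t_1,\cdot)<0$, and the claim gives $G<0$ for $t_1\le t\le t_*$. Taking $\omega=0$ and letting $\eps$ and then $t_1$ tend to $0$, we find
\[
\psi-\tilde\psi\le(3L+N)\,\lambda\,(t+|x|)\le\tfrac12\theta\,(t+|x|).
\]
By symmetry this contradicts $\theta>0$.

It remains to treat the case left open in Step~2. Use the same function $U$ with $\lambda=0$, $u=g=0$ and $t_1=\tau>0$. Now $\tilde q\ge0$ always, $G<0$ on the bottom and the sides, and $y_0>0$ by assumption. Also $e=0$, since both record curves equal $\psi_0$. The argument for $\tilde q\ge0$ in Step~5 excludes contacts. So $\psi(t,x)\le\tilde\psi(t+\tau,x)$, and we let $\tau\to0$. All cases are now covered.
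\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $\bar c$ has bounded variation, so the approximations of Section~\ref{s2} are defined. Their potentials are uniformly Lipschitz. A subsequence converges, and Lemma~\ref{closed} proves (i).

For (ii), take two entropy solutions. Suppose there is a last time $t_0\ge0$ up to which their potentials $\psi,W$ agree. By the invariance noted at the end of Section~\ref{s3}, their common trace at $t_0$ satisfies the hypotheses of (ii). For some $R_0$, the coefficients $c=\tilde c$ and $\bar k$ are constant on each component of $\{|x|>R_0+Lt\}$. There the solutions agree, by the classical comparison principle in cones. By Theorem~\ref{local}, they also agree near each point $(t_0,x)$ with $|x|\le R_0+Lt_0+1$. By compactness they agree beyond $t_0$, a contradiction.

In (iii) the potentials are uniformly Lipschitz. By Lemma~\ref{closed}, each of their cluster points is an entropy solution with data $(\bar s,\bar c,\bar k)$. By (ii) the whole sequence converges. The same holds for the whole family of Section~\ref{s2}.

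Finally, fix a bounded metric for locally uniform convergence. Let $d(\bar s)$ be the diameter of the set of potentials $(\psi,W)$ of entropy solutions with datum $\bar s$. By compactness and Lemma~\ref{closed}, $d$ is upper semicontinuous on $\mathbf L^1_{loc}(\mathbb R,[0,1])$. Its zero set is therefore a $G_\delta$. By (ii) it contains all step functions with finitely many steps, so it is dense. This proves (iv).
\end{proof}

\end{document}
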